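\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\begin{document}

\title{Lipschitz Stability in the Retrospective Analysis for the Mean Field Games System from Finitely Many Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that an equilibrium of a second order mean field game depends in a Lipschitz way on the terminal payoff, the initial density and the final density. We prove that the final density can be replaced by finitely many numbers, such as the masses of agents in the cells of a grid. The estimate is two-sided. It holds for general Hamiltonians in Lipschitz domains and needs no monotonicity. For the time horizon $T$, the number of measurements is $e^{O(T)}$ and the Lipschitz constant is $\exp(e^{O(T)})$. Both growth rates are optimal in dimensions $n\geq2$, even for the quadratic Hamiltonian. The only a priori bounds are those on the density and on the gradient of the value function. For the quadratic Hamiltonian, they can be replaced by bounds on the data if and only if $n=1$.
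\end{abstract}

\textbf{Key Words}: mean field games system, retrospective problem, finitely many measurements, Carleman estimates, optimal Lipschitz stability

\textbf{2020 MSC codes}: 35Q89, 35R30, 91A16

\section{Introduction}

A mean field game \cite{HMC,LL} without monotonicity may have several equilibria with the same initial distribution and the same terminal payoff \cite{BF}. An observer who wants to know afterwards which of them was played needs more data. Klibanov and Averboukh \cite{KA} proved that the whole final density is enough and that the resulting problem is Lipschitz stable. We show that finitely many numbers are enough. We also find how their count and the Lipschitz constant grow with the duration of the game.

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outward normal $\mathbf n$, let $\beta,T>0$, and let $Q_T=\Omega\times(0,T)$. Put $\K m(x,t)=\int_\Omega K(x,x')m(x',t)\,dx'$. Given a Hamiltonian $H(x,t,p,y,z)$, the value function $v$ and the density $m$ solve the mean field games system (MFGS)
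\begin{equation}\label{sys}
\begin{aligned}
&v_t+\beta\Delta v+H(x,t,\nabla v,\K m,m)=0&&\text{in }Q_T,\\
&m_t-\beta\Delta m+\nabla\cdot\big(mH_p(x,t,\nabla v,\K m,m)\big)=0&&\text{in }Q_T,\\
&\partial_{\mathbf n}v=0,\qquad \beta\partial_{\mathbf n}m-mH_p\cdot\mathbf n=0&&\text{on }\partial\Omega\times(0,T).
\end{aligned}
\end{equation}
The model of \cite{KA} corresponds to the quadratic Hamiltonian
\begin{equation}\label{quad}
H=\varkappa^2(x)|p|^2/2+F(x,t,y,z),
\end{equation}
for which the last boundary condition reduces to $\partial_{\mathbf n}m=0$.

For two solutions, write $u=v_1-v_2$ and $\rho=m_1-m_2$. Theorem 4.1 of \cite{KA} assumes (\ref{quad}) and a priori bounds on $v_i,\nabla v_i,\Delta v_i,m_i,\nabla m_i$. It estimates the $L_2(Q_T)$ norms of $u,u_t,\nabla u,\Delta u,\rho,\nabla\rho$ by
\begin{equation}\label{old}
C\big(\|u(T)\|_{H^1(\Omega)}+\|\rho(0)\|_{H^1(\Omega)}+\|\rho(T)\|_{L_2(\Omega)}\big).
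\end{equation}

Several works followed. Klibanov \cite{K} used $v(\cdot,0)$ as the extra datum. Liu and Yamamoto \cite{LY}, working with a linearized system in a smooth domain, bounded the $H^{2,1}(Q_T)$ norms of both $u$ and $\rho$ by (\ref{old}). H\"older estimates from the data at $t=T$ alone are in \cite{KLL,LY} and, for non-quadratic Hamiltonians, in \cite{KKL}. Lateral data are used in \cite{ILY}. See also the book \cite{KL}. In the stability estimates for the MFGS known to us, the extra datum is a whole function, and no lower bound for the constant is given.

Our results are the following.

\begin{enumerate}
\item \emph{Finitely many measurements} (Theorem 4.1). The last term of (\ref{old}) can be replaced by $e^{O(T)}$ cell averages of $\rho(T)$, and the middle term by $\|\rho(0)\|_{L_2(\Omega)}$. The reverse inequality then holds as well. The constant is $\exp(e^{O(T)})$. The Hamiltonian may be non-separable and merely measurable in $(x,t)$. Only $\nabla v_i$ and $m_i$ are assumed bounded.

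\item \emph{Optimality} (Theorem 5.1). Let $n\ge2$. Already for the model (\ref{quad}), no choice of $ce^{T}$ continuous functionals of $m(\cdot,T)$, linear or not, gives uniqueness throughout this class. Even when all of $m(\cdot,T)$ is known, the Lipschitz constant is at least $\exp(ce^{2T})$.

\item \emph{The a priori bounds} (Theorems 6.1 and 6.2). For the model (\ref{quad}), one would like the constant to depend only on the sizes of the coefficients and of the data. This is true for $n=1$ and false for every $n\geq2$.
\end{enumerate}

As in \cite{KA}, stability is derived from two Carleman estimates. We use the classical double exponential weight, which was applied to the MFGS in \cite{LY}. We estimate the Fokker--Planck equation in the dual of $H^1$, and we use a terminal term of favorable sign to absorb the unmeasured part of $\rho(T)$. A term of this kind appears in \cite[Theorem 2.1]{LY}, where it is not used to reduce the data. The idea of finitely many determining functionals, and their description by an approximation inequality, come from the theory of dissipative equations \cite{FP,CJT}.

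The lower bounds are modeled on examples of very fast decay for a single parabolic equation, which go back to Meshkov \cite{Me}. Double exponential decay under a bounded drift was obtained by Krymskii, Logunov and Pagano \cite{KLP} with a complex drift and by Rowan \cite{R} with a divergence free drift; see also \cite{KX}. We borrow from \cite{KLP} the idea of raising the frequency while alternating between two coordinate directions. A different construction is needed here, because our drift must be a real gradient tied to the density by the Bellman equation.

Section 2 contains two lemmata and section 3 the Carleman estimates. Stability and uniqueness are proved in section 4 and optimality in section 5. Section 6 deals with the a priori bounds. All functions are real valued.

\section{Two Lemmata}

Let $A=I-\beta\Delta$ be the self-adjoint operator in $L_2(\Omega)$ generated by the form $\int_\Omega(w^2+\beta|\nabla w|^2)dx$ on $H^1(\Omega)$. It has an orthonormal basis of eigenfunctions $e_j$ with eigenvalues $1=\lambda_1<\lambda_2\leq\dots$. For $w=\sum w_je_j$ put
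\[
\|w\|_s^2=\sum_j\lambda_j^sw_j^2,
\]
and let $\HH^s$ be the corresponding space. Thus $\HH^0=L_2(\Omega)$, $\HH^1=H^1(\Omega)$, and $\HH^{-1}$ is the dual of $\HH^1$. The space $\HH^2$ consists of all $w\in H^1(\Omega)$ with $\Delta w\in L_2(\Omega)$ and $\partial_{\mathbf n}w=0$ in the weak sense.

Let $\X$ be the space of pairs $(u,\rho)\in C([0,T];\HH^1\times\HH^0)$ with finite norm
\[
\|(u,\rho)\|_\X^2=\max_{t}\|u\|_1^2+\max_t\|\rho\|_0^2+\int_0^T\big(\|u_t\|_0^2+\|u\|_2^2+\|\rho_t\|_{-1}^2+\|\rho\|_1^2\big)dt.
\]
A \emph{solution} of (\ref{sys}) is a pair $(v,m)\in\X$ which satisfies the first equation almost everywhere and, for almost all $t$,
\begin{equation}\label{weak}
\langle m_t,w\rangle+\int_\Omega(\beta\nabla m-mH_p)\cdot\nabla w\,dx=0,\qquad\forall w\in H^1(\Omega).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the scalar product of $L_2(\Omega)$ or the duality extending it. The $H^2(Q_T)$ solutions of \cite{KA} are solutions in this sense.

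\medskip
\textbf{Lemma 2.1.} \emph{For every $(u,\rho)\in\X$,}
\[
\|(u,\rho)\|_\X^2\leq2\int_0^T\big(\|u_t-Au\|_0^2+\|\rho_t+A\rho\|_{-1}^2\big)dt+2\|u(T)\|_1^2+2\|\rho(0)\|_0^2.
\]

\textbf{Proof.} Expanding the squares in the basis $e_j$, we get for $s\in[0,T]$
\begin{align*}
\int_s^T\|u_t-Au\|_0^2dt+\|u(T)\|_1^2&=\int_s^T\big(\|u_t\|_0^2+\|u\|_2^2\big)dt+\|u(s)\|_1^2,\\
\int_0^s\|\rho_t+A\rho\|_{-1}^2dt+\|\rho(0)\|_0^2&=\int_0^s\big(\|\rho_t\|_{-1}^2+\|\rho\|_1^2\big)dt+\|\rho(s)\|_0^2.
\end{align*}
Use each identity once for the maximum and once for the integral. $\square$

\medskip
We say that an orthogonal projection $\Pi$ in $L_2(\Omega)$ has \emph{resolution} $\eta\geq0$ if
\[
\|w-\Pi w\|_0\leq\eta\|w\|_1,\qquad\forall w\in H^1(\Omega).
\]
The identity has resolution $0$. The projection onto $e_1,\dots,e_N$ has resolution $\lambda_{N+1}^{-1/2}$.

\medskip
\textbf{Lemma 2.2.} \emph{1. If $\Pi$ has resolution $\eta$, then $\|w-\Pi w\|_{-1}\leq\eta\|w\|_0$ for all $w\in L_2(\Omega)$.}

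\emph{2. Let $\omega_1,\dots,\omega_N$ be the non-empty intersections of $\Omega$ with the open cubes of a grid of step $d\leq1$. Let $\Pi$ replace a function by its average on each $\omega_j$. Then $N\leq C_0d^{-n}$ and $\Pi$ has resolution $C_0d$, where $C_0=C_0(\beta,\Omega)\geq1$.}

\medskip
\textbf{Proof.} The first claim follows from
\[
|\langle w-\Pi w,\psi\rangle|=|\langle w,\psi-\Pi\psi\rangle|\leq\eta\|w\|_0\|\psi\|_1.
\]
The bound for $N$ holds because $\Omega$ is bounded. Extend $w\in H^1(\Omega)$ to $\widetilde w\in H^1(\mathbb R^n)$ by a bounded extension operator. The function $\Pi w$ is the best approximation of $w$ by functions that are constant on each $\omega_j$. Comparing it with the averages of $\widetilde w$ over whole cubes and using the Poincar\'e inequality in each cube, we get $\|w-\Pi w\|_0\leq d\|\nabla\widetilde w\|_{L_2(\mathbb R^n)}\leq C_0d\|w\|_1$. $\square$

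\section{Two Carleman Estimates}

For a parameter $\gamma\geq1$ put
\begin{equation}\label{weight}
\varphi(t)=\exp(2e^{\gamma t}),\qquad q(t)=\gamma e^{\gamma t},\qquad\Lambda=q(T)=\gamma e^{\gamma T}.
\end{equation}
Both estimates follow from one inequality for scalar functions.

\medskip
\textbf{Lemma 3.1.} \emph{For all $\mu\in\mathbb R$ and $y\in H^1(0,T)$,}
\[
\int_0^T(y'+\mu y)^2\varphi\,dt\geq\frac{\gamma|\mu|}2\int_0^Ty^2\varphi\,dt+\Big[(\mu-q)y^2\varphi\Big]_0^T.
\]

\textbf{Proof.} Let $w=y\sqrt\varphi$. Then $(y'+\mu y)\sqrt\varphi=w'+(\mu-q)w$. Since $q'=\gamma q$, the left hand side equals
\[
\int_0^T\Big((w')^2+\big((\mu-q)^2+\gamma q\big)w^2\Big)dt+\Big[(\mu-q)w^2\Big]_0^T.
\]
If $|\mu|\leq2q$, then $\gamma q\geq\gamma|\mu|/2$. Otherwise $|\mu-q|\geq|\mu|/2\geq q\geq\gamma$, so that $(\mu-q)^2\geq\gamma|\mu|/2$. $\square$

\subsection{The estimate for the Bellman operator}

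\textbf{Theorem 3.1.} \emph{If $(u,\rho)\in\X$, then}
\begin{equation}\label{C1}
\int_0^T\|u_t-Au\|_0^2\varphi\,dt\geq\frac\gamma2\int_0^T\|u\|_1^2\varphi\,dt-2\Lambda\varphi(T)\|u(T)\|_1^2.
\end{equation}

\textbf{Proof.} Apply Lemma 3.1 with $\mu=-\lambda_j$ and $y=u_j$. The boundary term at $t=0$ is non-negative. At $t=T$ use $\lambda_j+\Lambda\leq2\Lambda\lambda_j$. Then sum over $j$. $\square$

\subsection{The estimate for the Fokker--Planck operator}

\textbf{Theorem 3.2.} \emph{Let $\Pi$ have resolution $\eta$, where $2\Lambda\eta^2\leq1$. If $(u,\rho)\in\X$, then}
\begin{equation}\label{C2}
\begin{aligned}
\int_0^T\|\rho_t+A\rho\|_{-1}^2\varphi\,dt\geq{}&\frac\gamma2\int_0^T\|\rho\|_0^2\varphi\,dt\\
&-\varphi(0)\|\rho(0)\|_0^2-2\Lambda\varphi(T)\|\Pi\rho(T)\|_{-1}^2.
\end{aligned}
\end{equation}

\textbf{Proof.} Apply Lemma 3.1 with $\mu=\lambda_j$ and $y=\lambda_j^{-1/2}\rho_j$, and sum over $j$. This gives the two integrals in (\ref{C2}) and the boundary terms
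\[
\varphi(T)\big(\|\rho(T)\|_0^2-\Lambda\|\rho(T)\|_{-1}^2\big)-\varphi(0)\big(\|\rho(0)\|_0^2-\gamma\|\rho(0)\|_{-1}^2\big).
\]
By Lemma 2.2,
\[
\Lambda\|\rho(T)\|_{-1}^2\leq2\Lambda\|\Pi\rho(T)\|_{-1}^2+2\Lambda\eta^2\|\rho(T)\|_0^2.
\]
The last term does not exceed $\|\rho(T)\|_0^2$, and (\ref{C2}) follows. $\square$

\section{Lipschitz Stability and Uniqueness}

Fix $M,M_1>0$. We assume that $K$ is measurable with $|K|\leq M$, and that $H$ is measurable in $(x,t)$ and differentiable in $p$. We also assume that, for every $(x,t)\in Q_T$,
\begin{equation}\label{Lip}
\begin{gathered}
H\text{ and }zH_p\text{ are Lipschitz in }(p,y,z)\text{ with constant }M_1\\
\text{on the set }|p|\leq M,\ |y|\leq M^2|\Omega|,\ |z|\leq M.
\end{gathered}
\end{equation}
For the Hamiltonian (\ref{quad}) this holds with $M_1=M_1(M)$ as soon as $|\varkappa|,|F_y|,|F_z|\leq M$.

\medskip
\textbf{Theorem 4.1.} \emph{There is a number $\gamma=\gamma(\beta,M,M_1,|\Omega|)\geq1$, independent of $T$, with the following property. Let $\Lambda=\gamma e^{\gamma T}$, and let $\Pi$ have resolution $\eta\leq(2\Lambda)^{-1/2}$. Let $(v_1,m_1)$ and $(v_2,m_2)$ be solutions of (\ref{sys}) with}
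\begin{equation}\label{apriori}
|\nabla v_i|\leq M,\quad|m_i|\leq M\quad\text{in }Q_T,\qquad i=1,2.
\end{equation}
\emph{Put $u=v_1-v_2$, $\rho=m_1-m_2$ and}
\[
\delta^2=\|u(T)\|_1^2+\|\rho(0)\|_0^2+\|\Pi\rho(T)\|_{-1}^2.
\]
\emph{Then}
\begin{equation}\label{main}
\delta/\sqrt2\leq\|(u,\rho)\|_\X\leq\sqrt{6\Lambda}\,\exp(e^{\gamma T})\,\delta.
\end{equation}
\emph{In particular, there is a grid partition of $\Omega$ into $N\leq C(\beta,\Omega)\Lambda^{n/2}$ cells $\omega_j$ such that a solution obeying (\ref{apriori}) is determined, uniquely and Lipschitz stably, by $v(\cdot,T)$, $m(\cdot,0)$ and the $N$ numbers $\int_{\omega_j}m(x,T)\,dx$.}

\medskip
\textbf{Remarks 4.1:}
\begin{enumerate}
\item The choice $\Pi=I$ already implies the estimate (\ref{old}) of \cite{KA}. If $\Omega$ is convex or of class $C^{1,1}$, then $\HH^2$ is continuously embedded in $H^2(\Omega)$ \cite[Chapters 2, 3]{Gr}. In that case (\ref{main}) bounds $\|u\|_{H^{2,1}(Q_T)}$, which is done in \cite{KA} for rectangular prisms.

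\item Under the stronger assumptions of \cite{KA}, the equation gives $\|\rho_t+A\rho\|_{L_2(Q_T)}\leq C\|(u,\rho)\|_\X$. Apply the first identity in the proof of Lemma 2.1 to $\rho(T-t)$. This bounds $\rho_t$ and $\Delta\rho$ in $L_2(Q_T)$ by $C(\delta+\|\rho(0)\|_1)$. Hence the stronger norm used in \cite{LY} is also controlled by finitely many measurements.

\item The grid depends only on $\beta,M,M_1,\Omega$ and $T$. It does not depend on the particular game or on its data.
\end{enumerate}

\textbf{Proof.} The left inequality (\ref{main}) follows from the definition of the norm and from $\|\Pi\rho(T)\|_{-1}\leq\|\rho(T)\|_0$.

Let $H_i$ and $B_i$ be the values of $H$ and $zH_p$ at $(x,t,\nabla v_i,\K m_i,m_i)$. Put $f=u_t-Au$ and $g=\rho_t+A\rho$. By (\ref{sys}) and (\ref{weak}),
\[
f=-u-(H_1-H_2),\qquad\langle g,w\rangle=\int_\Omega\big(\rho w+(B_1-B_2)\cdot\nabla w\big)dx.
\]
Hence $\|g\|_{-1}\leq\|\rho\|_0+\beta^{-1/2}\|B_1-B_2\|_0$. By (\ref{Lip}) and (\ref{apriori}), both $|H_1-H_2|$ and $|B_1-B_2|$ are at most $M_1(|\nabla u|+|\K\rho|+|\rho|)$. Also $\|\K\rho\|_0\leq M|\Omega|\,\|\rho\|_0$. Therefore we can choose $\gamma=\gamma(\beta,M,M_1,|\Omega|)\geq1$ so that
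\begin{equation}\label{fg}
\|f\|_0^2+\|g\|_{-1}^2\leq\frac\gamma4\big(\|u\|_1^2+\|\rho\|_0^2\big)\quad\text{for almost all }t.
\end{equation}

Let $\mathcal I=\int_0^T(\|f\|_0^2+\|g\|_{-1}^2)\varphi\,dt$, which is finite. Adding (\ref{C1}) and (\ref{C2}) and using (\ref{fg}), we obtain
\[
\mathcal I\geq\frac\gamma2\int_0^T\big(\|u\|_1^2+\|\rho\|_0^2\big)\varphi\,dt-2\Lambda\varphi(T)\delta^2\geq2\mathcal I-2\Lambda\varphi(T)\delta^2.
\]
Thus $\mathcal I\leq2\Lambda\varphi(T)\delta^2$. Since $\varphi\geq1$, Lemma 2.1 gives
\[
\|(u,\rho)\|_\X^2\leq2\mathcal I+2\delta^2\leq6\Lambda\varphi(T)\delta^2,
\]
which is the right inequality (\ref{main}).

For the last claim, take $d=C_0^{-1}(2\Lambda)^{-1/2}$ in Lemma 2.2 and note that
\[
\|\Pi\rho(T)\|_{-1}^2\leq\|\Pi\rho(T)\|_0^2=\sum_{j=1}^N\frac1{|\omega_j|}\Big(\int_{\omega_j}\rho(x,T)\,dx\Big)^2.\qquad\square
\]

\section{Optimality of the Number of Measurements and of the Constant}

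In this section $n\geq2$, $\Omega=(0,\pi)^n$, and $H$ is given by (\ref{quad}) with $\beta=\varkappa=1$ and $F=F(x,t,y)$. The letters $C,c$ denote positive numbers depending only on $n$.

We call two distinct smooth solutions $(v_\pm,m_\pm)$ of the same system (\ref{sys}) an \emph{$M$-pair} if $F$ is smooth, $K$ is continuous, and
\[
|K|,\ |F_y|,\ |\nabla v_\pm|\leq M,\qquad\tfrac12\leq m_\pm\leq2,\qquad v_\pm(\cdot,T)=0,\qquad m_\pm(\cdot,0)=1.
\]
Such pairs satisfy the assumptions of Theorem 4.1 with bounds independent of $T$. Dividing $m_\pm$ by $\pi^n$ and multiplying $K$ by $\pi^n$ makes $m_\pm$ probability densities.

\medskip
\textbf{Theorem 5.1.} \emph{There are $M,T_0,c>0$, depending only on $n$, such that the following holds for every $T\geq T_0$.}

\emph{1. For every $N\leq ce^T$ and every continuous map $\Phi:C(\overline\Omega)\to\mathbb R^N$ there is an $M$-pair with $\Phi(m_+(\cdot,T))=\Phi(m_-(\cdot,T))$.}

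\emph{2. There is an $M$-pair with}
\[
\|m_+-m_-\|_{L_2(Q_T)}\geq\exp(ce^{2T})\,\|m_+(\cdot,T)-m_-(\cdot,T)\|_{C(\overline\Omega)}.
\]

\textbf{Remark 5.1.} Consider the class of Theorem 4.1 on this cube, with large fixed bounds. Let $N(T)$ be the least number of continuous measurements that serve the whole class, and let $C(T)$ be the best constant in the upper estimate (\ref{main}). Theorems 4.1 and 5.1 show that $\ln N(T)$ and $\ln\ln C(T)$ are both of exact order $T$. We do not determine the factors in front of $T$. We also make no claim of optimality for $n=1$, or for the smaller class in which $\Delta v$ is bounded independently of $T$.

\subsection{Prescribing the density}

In the rest of this section all functions of $x$ depend only on $x_1,x_2$ and are even and $2\pi$-periodic in each of them. Smooth functions of this kind satisfy the Neumann condition on $\partial\Omega$.

Let $m>0$ be smooth, with spatial mean $1$ for all $t$. Define $v=v[m]$, with zero spatial mean, and $V[m]$ by
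\begin{equation}\label{vm}
\nabla\cdot(m\nabla v)=\Delta m-m_t,\qquad V[m]=-\big(v_t+\Delta v+|\nabla v|^2/2\big).
\end{equation}
The first equation is a uniquely solvable elliptic equation on the torus, and its solution depends smoothly on $t$ and on any other parameters in $m$. The pair $(v[m],m)$ solves (\ref{sys}) exactly when $F(x,t,\K m)=V[m]$.

For a smooth $\rho$ with zero spatial mean, let $u$ and $W$ be the derivatives of $v[m+\varepsilon\rho]$ and $V[m+\varepsilon\rho]$ at $\varepsilon=0$. Then
\begin{equation}\label{lin}
\nabla\cdot(m\nabla u)=-\big(\rho_t-\Delta\rho+\nabla\cdot(\rho\nabla v)\big),\qquad W=-(u_t+\Delta u+\nabla v\cdot\nabla u).
\end{equation}
If $m\equiv1$ and $\rho=\alpha(t)e(x)$, where $-\Delta e=\lambda e$ and $\lambda>0$, this gives
\begin{equation}\label{mode}
W=-\lambda^{-1}(\alpha''-\lambda^2\alpha)e.
\end{equation}

We shall construct $m$, $\rho$ and a kernel $K=K(x')$ for which $|W|\leq C\langle K,\rho\rangle$ while the frequency of $\rho$ grows exponentially. The solutions will be $m\pm\varepsilon\rho$. The main part of the kernel is
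\[
K_0(x)=\sum_{j\geq1}j^{-2}(\cos jx_1+\cos jx_2).
\]

\subsection{Raising the frequency by one}

\textbf{Lemma 5.1.} \emph{There is $k_0\geq2$ with the following property. Let $k\geq k_0$ be an integer and let $\{\xi,\xi'\}=\{x_1,x_2\}$. Then there are smooth functions $m,\rho$ on $0\leq t\leq1/k$, with spatial means $1$ and $0$, which are $2\pi$-periodic functions of $k\xi$ and $(k+1)\xi'$, such that}
\begin{align*}
&m=1,\quad\rho=e^{-k^2t}\cos k\xi&&\text{near }t=0,\\
&m=1,\quad\rho=e^{-(k+1)^2t}\cos(k+1)\xi'&&\text{near }t=1/k,
\end{align*}
\emph{and}
\begin{equation}\label{good}
|m-1|\leq\tfrac14,\qquad|\nabla v[m]|\leq C,\qquad\langle K_0,\rho\rangle>0,\qquad|W|\leq C\langle K_0,\rho\rangle.
\end{equation}

\textbf{Proof.} \textbf{Step 1.} Rescaling. Put $h=1/k$, $X=k\xi$, $Y=(k+1)\xi'$ and $\tau=kt\in[0,1]$. Let $\nabla_h=(\partial_X,(1+h)\partial_Y)$ and $\Delta_h=\nabla_h\cdot\nabla_h$.

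In this proof, $f=O(h^j)$ has the following meaning. The function $f(X,Y,\tau)$ is smooth, is even and $2\pi$-periodic in $X$ and in $Y$, has zero spatial mean, and vanishes for $\tau\notin[1/4,3/4]$. Moreover, $h^{-j}f$ and each of its derivatives are bounded uniformly for small $h$.

We look for
\[
m=1+h\mu(X,Y,\tau),\qquad\rho=e^{-k^2t}R(X,Y,\tau),\qquad\mu=O(1).
\]
By (\ref{vm}), $v[m]=h\nu[\mu]$, where $\nu=\nu[\mu]$ solves
\[
\nabla_h\cdot\big((1+h\mu)\nabla_h(\nu-\mu)\big)=-h\big(\mu_\tau+\nabla_h\cdot(\mu\nabla_h\mu)\big).
\]
For small $h$ this equation is uniformly elliptic on a fixed torus, with $\tau$ as a parameter. Apply the elliptic estimates to it, to its $\tau$-derivatives, and to the difference of two such equations. For $\mu,\hat\mu=O(1)$ and $j\geq1$ we get
\begin{equation}\label{nu}
\nu[\mu]=\mu+O(h),\qquad\nu[\mu+h^{j-1}\hat\mu]-\nu[\mu]=h^{j-1}\hat\mu+O(h^j).
\end{equation}
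Furthermore, $\rho_t-\Delta\rho+\nabla\cdot(\rho\nabla v)=k^2e^{-k^2t}\E(\mu,R)$, where
\[
\E(\mu,R)=hR_\tau-R-\Delta_hR+h\nabla_h\cdot(R\nabla_h\nu[\mu]).
\]

\textbf{Step 2.} We achieve $\E=O(h^4)$. Fix a smooth $\chi(\tau)\in[0,1]$ that equals $1$ for $\tau\leq1/4$ and $0$ for $\tau\geq3/4$. Let
\[
R^0=a\cos X+b\cos Y,\qquad a=\chi,\quad b=(1-\chi)e^{-(2+h)\tau}.
\]
Then $a,b\geq0$, $a+b\geq e^{-3}$, and
\[
\E(0,R^0)=h\chi'\big(\cos X-e^{-(2+h)\tau}\cos Y\big)=O(h).
\]
Suppose that $\mu=O(1)$, $R-R^0=O(h)$ and $\E(\mu,R)=h^jE$, with $E=O(1)$ and $j\geq1$. For any $\hat\mu,\hat R=O(1)$, (\ref{nu}) gives
\begin{equation}\label{iter}
\E(\mu+h^{j-1}\hat\mu,R+h^j\hat R)=h^j\big[E+\nabla_0\cdot(R^0\nabla_0\hat\mu)-(\Delta_0+1)\hat R\big]+O(h^{j+1}).
\end{equation}
On even functions, the kernel of $\Delta_0+1$ is spanned by $\cos X$ and $\cos Y$. Take
\[
\hat\mu=\alpha_1(\tau)\cos2X+\alpha_2(\tau)\cos2Y+\alpha_3(\tau)\cos X\cos Y.
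\]
The Fourier coefficients of $\nabla_0\cdot(R^0\nabla_0\hat\mu)$ at $\cos X$ and $\cos Y$ form the vector $-B\alpha$, where
\[
B=\begin{pmatrix}a&0&b/2\\0&b&a/2\end{pmatrix},\qquad\det(BB^{\top})=a^2b^2+\frac{a^4+b^4}4\geq c.
\]
Let $\mathbf E(\tau)$ be the vector of the same two coefficients of $E$, and put $\alpha=B^\top(BB^\top)^{-1}\mathbf E$. Then $\hat\mu=O(1)$, and $E+\nabla_0\cdot(R^0\nabla_0\hat\mu)$ is orthogonal to the kernel. Inverting $\Delta_0+1$ on Fourier series, we find $\hat R=O(1)$ for which the bracket in (\ref{iter}) vanishes. Three such corrections, with $j=1,2,3$, yield
\[
\mu=O(1),\qquad R-R^0=O(h),\qquad\E(\mu,R)=O(h^4).
\]

\textbf{Step 3.} We check the claims. Near the endpoints $\mu=0$ and $R=R^0$, which gives the required formulas. The first two bounds (\ref{good}) hold for large $k$, since $m=1+h\mu$ and $|\nabla v[m]|=|\nabla_h\nu|$.

By (\ref{lin}), $u=-e^{-k^2t}U$, where $\nabla_h\cdot(m\nabla_hU)=\E$. Hence $U=O(h^4)$ and
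\[
|W|=k^2e^{-k^2t}\big|hU_\tau-U+\Delta_hU+h\nabla_h\nu\cdot\nabla_hU\big|\leq Ck^{-2}e^{-k^2t}.
\]
Only the modes $\cos iX$ and $\cos iY$, $i\geq1$, of $R$ contribute to $\langle K_0,\rho\rangle$. The Fourier coefficients of $R-R^0$ are at most $Ch$ in absolute value. So, for large $k$,
\[
\langle K_0,\rho\rangle\geq\frac{\pi^n}2e^{-k^2t}\Big(\frac a{k^2}+\frac b{(k+1)^2}-Ch\sum_{i\geq1}\frac1{i^2k^2}\Big)\geq ck^{-2}e^{-k^2t}.
\]
This proves (\ref{good}). $\square$

\subsection{Proof of Theorem 5.1}

Put $t_{k_0}=1$ and $t_{k+1}=t_k+1/k$. Let $l$ be the largest index with $t_l\leq T-7$. Since $T-7<t_{l+1}\leq1+\ln l$, we have
\begin{equation}\label{l}
l\geq e^{T-8}.
\end{equation}
Let $\xi_{k_0},\xi_{k_0+1},\dots$ be the sequence $x_1,x_2,x_1,\dots$. Let $\mathcal L$ be the span of the functions $\cos jx_1\cos x_2$ with $1\leq j\leq J=\lfloor l/2\rfloor$, and let $S$ be its unit sphere in the maximum norm. Fix $w\in S$ and take
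\[
K(x,x')=K_0(x')+w(x').
\]

\textbf{Step 1.} We define $m$ and $\rho$ on $[0,t_l]$. On $[0,1]$ let $m=1$ and $\rho=\alpha(t)\cos k_0x_1$. Here $\alpha$ is a fixed smooth function which is positive on $(0,1]$, equals $t$ near $0$, and equals $e^{-k_0^2(t-1)}$ near $1$. By (\ref{mode}), $|W|\leq C\alpha\leq C\langle K_0,\rho\rangle$.

On $[t_k,t_{k+1}]$, $k_0\leq k<l$, use Lemma 5.1 with $(\xi,\xi')=(\xi_k,\xi_{k+1})$ and with time shifted by $t_k$. Multiply $\rho$ by $c_k$, where $c_{k_0}=1$ and $c_{k+1}=c_ke^{-(k+1)^2/k}$. The pieces join smoothly. Since $W$ is linear in $\rho$, (\ref{good}) is preserved.

So far every frequency of $\rho$ in $x_2$ is either $0$ or at least $k_0\geq2$. Hence $\langle K,\rho\rangle=\langle K_0,\rho\rangle$ on $[0,t_l]$.

\textbf{Step 2.} We define $m$ and $\rho$ on $[t_l,T]$. Put $s=t-t_l$. Fix smooth functions $\theta_1(s),\theta_2(s)\in[0,1]$ such that $\theta_2$ passes from $0$ to $1$ inside $(0,1)$, $\theta_1$ passes from $1$ to $0$ inside $(5,6)$, and both are locally constant elsewhere. Let $m=1$ and
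\[
\rho=c_l\big(\theta_1e^{-l^2s}\cos l\xi_l+\theta_2e^{-2l^2}e^{s\Delta}w\big).
\]
The eigenvalues of $-\Delta$ on $\mathcal L$ are at most $J^2+1\leq l^2/2$. By the Cauchy--Schwarz inequality, $\|w\|_0^2\geq c/l$. Since $K_0\perp\mathcal L$ and $w\perp\cos l\xi_l$,
\begin{equation}\label{low}
\langle K,\rho\rangle\geq c\,c_l\big(\theta_1l^{-2}e^{-l^2s}+\theta_2l^{-1}e^{-2l^2-l^2s/2}\big)>0.
\end{equation}
By (\ref{mode}),
\[
W=c_l(2\theta_1'-l^{-2}\theta_1'')e^{-l^2s}\cos l\xi_l+c_le^{-2l^2}\big(2\theta_2'-\theta_2''(-\Delta)^{-1}\big)e^{s\Delta}w.
\]
Here $|e^{s\Delta}w|\leq1$, and $|(-\Delta)^{-1}e^{s\Delta}w|\leq C$ because $\sum(j^2+1)^{-1}<\infty$. Therefore:
\begin{itemize}
\item for $s\in[0,1]$ we have $\theta_1=1$ and $|W|\leq Cc_le^{-2l^2}\leq Cc_ll^{-2}e^{-l^2s}$;
\item for $s\in[5,6]$ we have $\theta_2=1$ and $|W|\leq Cc_le^{-l^2s}\leq Cc_ll^{-1}e^{-2l^2-l^2s/2}$;
\item for all other $s$ we have $W=0$.
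\end{itemize}
Together with (\ref{low}) and Step 1, this gives
\begin{equation}\label{key}
\langle K,\rho\rangle>0,\qquad|W|\leq C\langle K,\rho\rangle\qquad\text{for }0<t\leq T,
\end{equation}
with $C$ independent of $T$ and $w$.

\textbf{Step 3.} We pass to exact solutions. For small $\varepsilon>0$ let
\[
m_\pm=m\pm\varepsilon\rho,\qquad v_\pm=v[m_\pm],\qquad D_\varepsilon=\frac{V[m_+]-V[m_-]}{2\varepsilon}.
\]
The function $D_\varepsilon$ is smooth in $(\varepsilon,x,t,w)$ up to $\varepsilon=0$, and $D_0=W$.

We claim that $D_\varepsilon(x,0)=0$. At $t=0$ we have $m_\pm=1$, $\partial_tm_\pm=\pm\varepsilon\cos k_0x_1$ and $\partial_t^2m_\pm=0$. At that moment (\ref{vm}) and its time derivative give
\[
v_\pm=\pm\varepsilon k_0^{-2}\cos k_0x_1,\qquad\Delta(\partial_tv_\pm+\Delta v_\pm)=-\nabla\cdot(\partial_tm_\pm\nabla v_\pm).
\]
The last right hand side is the same for both signs, and $\partial_tv_\pm+\Delta v_\pm$ has zero mean. Hence $V[m_+]=V[m_-]$ at $t=0$, as claimed.

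Near $t=0$, $\langle K,\rho\rangle$ is a positive multiple of $t$. So $G_\varepsilon=D_\varepsilon/\langle K,\rho\rangle$ is smooth on $\overline{Q}_T$. As $\varepsilon\to0$, it tends to $W/\langle K,\rho\rangle$ uniformly on the compact set $\overline Q_T\times S$. By (\ref{good}) and (\ref{key}), we can fix $\varepsilon=\varepsilon(T)>0$ such that, for all $w\in S$,
\[
|G_\varepsilon|\leq C,\qquad|\nabla v_\pm|\leq C,\qquad\tfrac12\leq m_\pm\leq2.
\]
Set
\[
F(x,t,y)=V[m_-](x,t)+G_\varepsilon(x,t)\big(y-\langle K,m_-(\cdot,t)\rangle\big).
\]
Then $F(x,t,\K m_\pm)=V[m_\pm]$, so both pairs solve the same system. Near $t=T$ the functions $m_\pm$ solve the heat equation, whence $v_\pm(\cdot,T)=0$. We have obtained an $M$-pair with $M=M(n)$ and
\begin{equation}\label{final}
m_\pm(\cdot,T)=1\pm\varepsilon c_le^{-2l^2}e^{(T-t_l)\Delta}w.
\end{equation}

\textbf{Step 4.} By (\ref{final}), the map $w\mapsto\Phi(m_+(\cdot,T))-\Phi(m_-(\cdot,T))$ is continuous and odd on the $(J-1)$-dimensional sphere $S$. If $N<J$, it has a zero by the Borsuk--Ulam theorem. In view of (\ref{l}), this proves the first claim.

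Next, $|m_+-m_-|\leq2\varepsilon e^{-2l^2}$ at $t=T$. The interval $[0,1]$ alone gives $\|m_+-m_-\|_{L_2(Q_T)}\geq c\varepsilon$. Now (\ref{l}) implies the second claim. $\square$

\section{The A Priori Bounds}

We return to the Hamiltonian (\ref{quad}) and ask whether (\ref{apriori}) can be replaced by bounds on the given functions. The answer is consistent with the critical growth $m^{2/n}$ known for aggregating couplings \cite{CT,CG}, since a Lipschitz $F$ may grow linearly in $m$.

\subsection{One space dimension}

\textbf{Theorem 6.1.} \emph{Let $\Omega$ be an interval, let $H$ be given by (\ref{quad}), and let}
\[
|K|,\ |F(x,t,0,0)|,\ |F_y|,\ |F_z|,\ \|\varkappa\|_{C^1}\leq M.
\]
\emph{Let $(v,m)$ be any solution with $m\geq0$ and $v_x,m\in L_\infty(Q_T)$ whose data satisfy $\|v(\cdot,T)\|_{C^1}\leq M$ and $m(\cdot,0)\leq M$. Then $|v_x|+m\leq C(\beta,M,T,\Omega)$. Consequently, Theorem 4.1 applies to all such solutions, with a grid and a constant that depend only on $\beta,M,T,\Omega$.}

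\medskip
\textbf{Proof.} Here $C=C(\beta,M,T,\Omega)$, and $|\cdot|_p$ is the norm of $L_p(\Omega)$. For $t\leq T$ and $1\leq p\leq r\leq\infty$, the Neumann heat semigroup $P_t$ satisfies $|\partial_xP_tf|_\infty\leq|f_x|_\infty$ and
\[
|P_tf|_r+\sqrt t\,\big(|\partial_xP_tf|_r+|P_t\partial_xf|_r\big)\leq Ct^{-(1/p-1/r)/2}|f|_p.
\]
In the last term on the left, $\partial_xf$ is the functional $w\mapsto-\int fw_x\,dx$. We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}: a bounded function $g\ge0$ with $g(t)\leq C+C\int_0^t(t-s)^{-a}g(s)ds$, $a<1$, is bounded in terms of $C,a,T$.

Reverse time in the Bellman equation. It becomes $v_t-\beta v_{xx}=\varkappa^2v_x^2/2+f$. Conservation of mass gives $|f(t)|_1\leq C$.

\textbf{Step 1.} We bound $v$. Let $\zeta(t)=P_tv(0)+\int_0^tP_{t-s}f(s)ds$. The singularities $t^{-1/2}$ and $t^{-7/8}$ are integrable, so $|\zeta|_\infty+|\zeta_x|_4\leq C$. Since $P_t$ preserves positivity, $v\geq\zeta$. With $b=M^2/(2\beta)$, the function $\psi=e^{bv}$ satisfies $\psi_t-\beta\psi_{xx}\leq b|f|\psi$. Hence
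\[
|\psi(t)|_\infty\leq C+C\int_0^t(t-s)^{-1/2}|\psi(s)|_\infty ds,
\]
and so $|v|\leq C$.

\textbf{Step 2.} We bound $|v_x|_2$. The function $w=v-\zeta$ satisfies $|w|\leq C$, $w(0)=0$, the Neumann condition, and $w_t-\beta w_{xx}=\varkappa^2(w_x+\zeta_x)^2/2$. Integration by parts gives
\[
\int w_x^4\,dx=-3\int ww_x^2w_{xx}\,dx,\qquad\int\varkappa^2w_x^2w_{xx}\,dx=-\frac23\int\varkappa\varkappa'w_x^3\,dx.
\]
The first identity implies $|w_x|_4^2\leq C|w_{xx}|_2$. Multiplying the equation by $-w_{xx}$, we obtain
\begin{align*}
\frac12\frac d{dt}|w_x|_2^2+\beta|w_{xx}|_2^2&\leq C|w_x|_4^3+C\big(|w_x|_4|\zeta_x|_4+|\zeta_x|_4^2\big)|w_{xx}|_2\\
&\leq C\big(1+|w_{xx}|_2^{3/2}\big).
\end{align*}
By Young's inequality, $|w_x(t)|_2\leq C$. Thus $|v_x(t)|_2\leq C$.

\textbf{Step 3.} In the original direction of time, Duhamel's formula and Step 2 give
\[
|m(t)|_\infty\leq M+C\int_0^t(t-s)^{-3/4}|m(s)|_\infty ds.
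\]
Hence $m\leq C$ and $|f|\leq C$. In reversed time, the bound $|v_x^2|_2\leq C|v_x|_\infty$ gives
\[
|v_x(t)|_\infty\leq C+C\int_0^t(t-s)^{-3/4}|v_x(s)|_\infty ds.
\]
Therefore $|v_x|\leq C$. $\square$

\subsection{Higher dimensions}

\textbf{Theorem 6.2.} \emph{Let $n\geq2$, $\Omega=(0,\pi)^n$, $\beta=\varkappa=1$, $K=0$ and $T>0$. There is $M>0$ such that, for each small $r>0$, there is a smooth coupling $F=G_r(x,t)(z-1)$ with $|G_r|\leq M$ and the following property. Besides $(v,m)=(0,1)$, system (\ref{sys}), (\ref{quad}) has a smooth solution $(v_r,m_r)$ with $m_r>0$ of mean $1$, and}
\[
v_r(\cdot,T)=0,\qquad\|m_r(\cdot,0)\|_{C^2}+\|m_r(\cdot,T)\|_{C^2}\leq M,\qquad\lim_{r\to0}\|m_r-1\|_{L_2(Q_T)}=\infty.
\]

Thus neither (\ref{old}) nor (\ref{main}) survives without a priori bounds, even when one of the two solutions is constant.

\medskip
\textbf{Proof.} It suffices to take $n=2$, since further variables can be added. Constants in this proof do not depend on $r$. We use the Hopf--Cole substitution \cite{Gu}. Given $0\le U\in C_0^\infty(Q_T)$, solve with Neumann conditions
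\[
\psi_t-\Delta\psi=U\psi,\quad\psi(\cdot,0)=1,\qquad-\phi_t-\Delta\phi=U\phi,\quad\phi(\cdot,T)=1.
\]
Then $\phi,\psi\geq1$, and the spatial mean $Z$ of $\phi\psi$ does not depend on $t$. The functions $v=2\ln\phi$ and $m=\phi\psi/Z$ satisfy $v(\cdot,T)=0$ and
\begin{equation}\label{HC}
v_t+\Delta v+|\nabla v|^2/2+2U=0,\qquad m_t-\Delta m+\nabla\cdot(m\nabla v)=0.
\end{equation}

\textbf{Step 1.} Choice of $U$. Fix smooth functions $P_0\geq0$ and $w_0$, compactly supported in the unit disc, with $\int(P_0w_0^2-|\nabla w_0|^2)dx>0$. Let $B_r$ be the disc of radius $r$ around the center $x_0$ of $\Omega$, and put $P=r^{-2}P_0((x-x_0)/r)$.

Let $\sigma$ be the largest Neumann eigenvalue of $\Delta+P$. Let $g>0$ be its eigenfunction, with $\max g=1$. The Rayleigh quotient gives $cr^{-2}\leq\sigma\leq Cr^{-2}$. At a maximum point of $g$ we have $\Delta g\leq0$; on the boundary this follows by even reflection. So $P\geq\sigma$ at that point, and it lies in $B_r$. Harnack's inequality in $B_{2r}$ now gives $g\geq c$ in $B_r$.

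Put $t_0=T/2$ and $t_1=t_0+2\sigma^{-1}\ln(1/r)$, so that $e^{\sigma(t_1-t_0)}=r^{-2}$. For small $r$ the interval $I=[t_0-r^2,t_1+r^2]$ lies in $(T/4,3T/4)$. Let $U=\theta(t)P(x)$, where $\theta\in[0,1]$ is smooth, is supported in $I$, and equals $1$ on $[t_0,t_1]$.

\textbf{Step 2.} Lower bound for $\phi\psi$. For $t\geq t_0$ the function
\[
g(x)\exp\Big(\sigma(t-t_0)-\max P\int_{t_0}^t(1-\theta)ds\Big)
\]
is a subsolution of the equation for $\psi$, and it is at most $\psi$ at $t=t_0$. Using also $\psi\geq1$ for $t\le t_0$, we get $\psi\geq ce^{\sigma(t-t_0)}g$ for $t\in I$. In the same way $\phi\geq ce^{\sigma(t_1-t)}g$ for $t\in I$. Hence $\phi\psi\geq cr^{-2}$ in $B_r\times I$.

\textbf{Step 3.} Upper bound for $Z$. The function $\zeta=\psi-1$ vanishes before $I$ and solves $\zeta_t-\Delta\zeta-U\zeta=U$. Since $0\leq U\leq P$, we have $\frac d{dt}\|\zeta\|_0\leq\sigma\|\zeta\|_0+\|P\|_0$. Also $\|P\|_0\leq C/r$. Thus $\|\zeta(t)\|_0\leq Cre^{\sigma(t-t_0)}$ on $I$. As $Z$ is the mean of $\psi(\cdot,T)$,
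\[
\pi^2(Z-1)=\int_{Q_T}U\psi\,dxdt\leq T\int_\Omega P\,dx+C\int_Ie^{\sigma(t-t_0)}dt\leq C.
\]

\textbf{Step 4.} By Steps 2 and 3, $m\geq cr^{-2}\geq2$ in $B_r\times I$, which contains the support of $U$. Let $G_r=2U/(m-1)$ on this support and $G_r=0$ elsewhere. Then $G_r$ is smooth and $|G_r|\leq C$. By (\ref{HC}), $(v_r,m_r)=(v,m)$ solves the system with $F=G_r(z-1)$.

On $[3T/4,T]$ the function $\psi/Z$ is a positive solution of the heat equation with mean $1$. Hence $m(\cdot,T)=\psi(\cdot,T)/Z$ is bounded in $C^2$ independently of $r$. The same argument applies to $m(\cdot,0)=\phi(\cdot,0)/Z$. Finally,
\[
\int_{Q_T}(m-1)^2dxdt\geq cr^{-4}\,r^2\,(t_1-t_0)\geq c\ln(1/r)\to\infty.\qquad\square
\]

\end{document}
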